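\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Long Range Scattering for the nonlinear Klein-Gordon equation
by Variation of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note concerns solutions with prescribed behavior as $t\to\infty$ of
the one dimensional cubic Klein-Gordon equation
\begin{equation}\label{eq:nlkg}
\square v+v=-\beta v^3,\qquad \square=\pa_t^2-\pa_x^2,\quad \beta\in\R .
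\end{equation}
Put $\ro=(t^2-x^2)^{1/2}$. When $\beta=0$, a solution with Schwartz data
behaves inside the light cone like $\ro^{-1/2}a\cos(\ro+b)$, where $a$ and
$b$ are functions of $x/\ro$; see \cite{H}. When $\beta\neq0$ and the data
are small, Delort \cite{D} showed that the phase acquires the extra term
$\frac38\beta a^2\ln\ro$. Lindblad and Soffer
\cite[Theorem 1.1 of the arXiv version]{L-S1} proved the following converse,
which needs no smallness. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{theorem:exist}
Let $\beta,b_0\in\R$, and let $a$ and $b-b_0$ be real valued Schwartz
functions. Set $v_0=0$ for $|x|\geq t$, and for $|x|<t$ set
\begin{equation}
v_0(t,x)=\ro^{-1/2}a(x/\ro)\cos\phi,\qquad
\phi=\ro+\tfrac38\beta\,a(x/\ro)^2\ln\ro+b(x/\ro).
\end{equation}
For some $T<\infty$ there is a solution $v\in C^\infty([T,\infty)\times\R)$
of \eqref{eq:nlkg} such that, for $t\geq T$,
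\begin{equation}\label{eq:rate}
\|(v-v_0)(t)\|_{L^\infty}
+\sum_{|\alpha|\leq1}\|\pa_{t,x}^\alpha(v-v_0)(t)\|_{L^2}
\leq C\,\frac{(1+\ln(1+t))^2}{1+t}.
\end{equation}
\end{theorem}

\begin{remark}
The difficulty is the potential $3\beta v_0^2$ in the linearized equation,
which is of size $C/t$ with $C$ large. The energy inequality can absorb it
only if one starts from an approximate solution with error $O(t^{-N})$, $N$
large. The main work in \cite{L-S1} is to find one as a sum of terms
$c(x/\ro)\ro^{-j-1/2}(\ln\ro)^l e^{in\phi}$. There the linearized operator
is computed on each such term, the resonant harmonics $n=\pm1$ are inverted
separately from the others, and the logarithms are removed by a descending
induction. We replace all three steps by the single formula \eqref{eq:K},
which applies to any error of a given size, whatever its form.
\end{remark}

\begin{remark}
For the cubic Schr\"odinger equation, the expansion method is carried out in
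\cite{L-S2}. Large and much rougher final data have since been treated by
Kawamoto and Mizutani \cite{K-M} in the defocusing case, and by Shen and Wu
\cite{S-W} for both signs. These authors estimate the linearized PDE by
modified energies, combined in \cite{S-W} with a frequency decomposition and
freezing of coefficients. We need none of these tools. The logarithmic
growth of our kernel \eqref{eq:kernel} is the counterpart of the nilpotent
structure used in \cite{S-W}, and earlier by Banica and Vega \cite{B-V}.
\end{remark}

We use the coordinates $t=\ro\cosh y$, $x=\ro\sinh y$, in which
\begin{equation}\label{eq:fields}
\pa_t=\cosh y\,\pa_\ro-\ro^{-1}\sinh y\,\pa_y,\qquad
\pa_x=-\sinh y\,\pa_\ro+\ro^{-1}\cosh y\,\pa_y ,
\end{equation}
and $\square=\pa_\ro^2+\ro^{-1}\pa_\ro-\ro^{-2}\pa_y^2$. A dot will denote
$\pa_\ro$. If $v=\ro^{-1/2}V$, then
$\square v+v+\beta v^3=\ro^{-1/2}\Psi(V)$, where
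\begin{equation}\label{eq:PDE}
\Psi(V)=L(V)-\ro^{-2}\big(\pa_y^2-\tfrac14\big)V,\qquad
L(V)=\ddot V+V+\frac{\beta}{\ro}V^3 .
\end{equation}
The ODE $L(g)=0$ has an explicit approximate solution $g$ depending on the
two parameters $a$ and $b$. Its derivatives with respect to these parameters
nearly solve the linearized ODE, so variation of parameters gives an
approximate inverse $K$ of the linearization. In Sections 2 and 3 we show
that each step of the iteration
\begin{equation}\label{eq:iteration}
V_1=g,\qquad V_{k+1}=V_k-K\Psi(V_k)
\end{equation}
gains a power of $t$. For $v_k=\ro^{-1/2}V_k$ the result is as follows.

\begin{prop}\label{prop:approx}
For each integer $k\geq2$ there is a real valued
$v_k\in C^\infty([2,\infty)\times\R)$, vanishing for $|x|\geq t$, such that
for all $\alpha$ and all $\eps>0$
\begin{equation}\label{eq:approx}
|\pa_{t,x}^\alpha v_k|
+t^{k+1}\big|\pa_{t,x}^\alpha(\square v_k+v_k+\beta v_k^3)\big|
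\leq C_{k\alpha\eps}\,t^{-1/2+\eps},
\end{equation}
and
\begin{equation}\label{eq:close}
\sum_{|\alpha|\leq1}|\pa_{t,x}^\alpha(v_k-v_0)|\leq C_k\,t^{-3/2}\ln^2t .
\end{equation}
\end{prop}

In Section 4 we correct $v_k$ to an exact solution. The reduction
\eqref{eq:PDE}, the function $g$, and the plan of making successive
corrections until the energy inequality applies are taken from \cite{L-S1}.
Differentiating a family of solutions to solve the linearized equation is a
classical device. What is new is its use in place of the formal expansion.
No result from the papers above is assumed.

\section{The first order asymptotics and the linearization of the ODE}
In this section $a$ and $b$ are real parameters, $\ro>0$, and
$$
\delta=\tfrac38\beta a^2,\qquad \phi=\ro+\delta\ln\ro+b,\qquad
g=a\cos\phi+\frac{\delta a}{12\ro}\cos3\phi .
$$
Then $\pa_ag=p$ and $\pa_bg=-aq$, where
\begin{equation}\label{eq:pq}
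p=r-2\delta q\ln\ro,\qquad
q=\sin\phi+\frac{\delta}{4\ro}\sin3\phi,\qquad
r=\cos\phi+\frac{\delta}{4\ro}\cos3\phi .
\end{equation}
Write $L'=\pa_\ro^2+1+3\beta g^2/\ro$ for the linearization of $L$ at $g$.
Let $\cP$ be the algebra of polynomials in $a$, $\ro^{-1}$, $\ln\ro$,
$\cos\phi$, $\sin\phi$. It contains $p$ and $q$, and it is preserved by
$\pa_\ro$, $\pa_a$ and $\pa_b$.

\begin{lemma}\label{lemma:ODE}
There is a polynomial $R$ in $a$, $\ro^{-1}$, $\cos\phi$, $\sin\phi$ such
that $L(g)=a\ro^{-2}R$. Moreover
\begin{equation}\label{eq:pair}
L'p,\ L'q\in\ro^{-2}\cP,\qquad p\dot q-\dot pq-1\in\ro^{-1}\cP .
\end{equation}
\end{lemma}

\begin{proof}
Since $\dot\phi=1+\delta/\ro$, we have, modulo terms of the form $a\ro^{-2}R$,
$$
\ddot g+g\equiv-\frac{2\delta a}{\ro}\cos\phi-\frac{2\delta a}{3\ro}\cos3\phi
=-\frac{\beta a^3}{\ro}\cos^3\phi\equiv-\frac{\beta}{\ro}g^3 .
$$
Differentiating $L(g)=a\ro^{-2}R$ in $a$ and in $b$ gives
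$L'p=\ro^{-2}\pa_a(aR)$ and $L'q=-\ro^{-2}\pa_bR$. In the second identity we
divided by $a$, and it holds at $a=0$ by continuity. Finally
$p\dot q-\dot pq=r\dot q-\dot rq+2\delta q^2/\ro$, which equals
$\cos^2\phi+\sin^2\phi$ modulo $\ro^{-1}\cP$.
\end{proof}

\section{Variation of parameters and approximate solutions of the PDE}
From now on the parameters $a$ and $b$ take the values $a(\sinh y)$ and
$b(\sinh y)$ given in Theorem \ref{theorem:exist}. Thus $a$, $b-b_0$ and all
their $y$-derivatives are $O(e^{-m|y|})$ for every $m$. We work in
$D=\{t\geq2,\ |x|<t\}$, where
\begin{equation}\label{eq:rhot}
t^{-1}\leq\ro^{-1}\leq e^{|y|}\,t^{-1},\qquad |\ln\ro|\leq\ln t+|y| .
\end{equation}
Only the size of the errors has to be recorded.

\begin{defi}
For real $k\geq0$, let $\cO_k$ be the space of $F\in C^\infty(D)$ with
$$
|\pa_\ro^i\pa_y^jF|\leq C_{ijm\eps}\,t^{-k+\eps}e^{-m|y|}
\qquad\text{for all } i,j,m\geq0,\ \eps>0 .
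$$
\end{defi}

\begin{lemma}\label{lemma:rules}
{\rm(i)} We have $a\in\cO_0$, $\cO_k\cO_l\subset\cO_{k+l}$ and
$\ro^{-l}\cP\,\cO_k\subset\cO_{k+l}$ for $k,l\geq0$. The operators
$\pa_\ro,\pa_y,\pa_t,\pa_x$ preserve $\cO_k$.

{\rm(ii)} If $k>0$ and $F\in\cO_{k+1}$, then
$\int_\ro^\infty F(s,y)\,ds\in\cO_k$.

{\rm(iii)} Any $F\in\cO_k$, extended by zero, is smooth on $[2,\infty)\times\R$.
\end{lemma}

\begin{proof}
By \eqref{eq:rhot}, each $(\ro,y)$-derivative of an element of $\ro^{-l}\cP$
is $O(t^{-l+\eps}e^{M|y|})$ for some $M$. So (i) follows from the Leibniz rule
and \eqref{eq:fields}. In (ii), a $\ro$-derivative returns $-F$, while
$y$-derivatives pass under the integral. To estimate the resulting integrals
put $s=\lambda\ro$. The point $(s,y)$ then has time coordinate $\lambda t$, and
$\ro\int_1^\infty(\lambda t)^{-k-1+\eps}d\lambda\leq Ct^{-k+\eps}$ for $\eps<k$.
For (iii), all $(t,x)$-derivatives of $F$ lie in $\cO_k$, so they tend to zero
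at the cone because $e^{-2|y|}=(t-|x|)/(t+|x|)$.
\end{proof}

With the integrals taken at fixed $y$, define
\begin{equation}\label{eq:K}
KF=p\int_\ro^\infty qF\,ds-q\int_\ro^\infty pF\,ds .
\end{equation}

\begin{lemma}\label{lemma:K}
If $k\geq1$ and $F\in\cO_{k+1}$, then $KF\in\cO_k$ and $L'KF-F\in\cO_{k+2}$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:K} twice gives
$$
L'KF=(p\dot q-\dot pq)F+(L'p)\int_\ro^\infty qF\,ds
-(L'q)\int_\ro^\infty pF\,ds .
$$
Both integrals are in $\cO_k$ by Lemma \ref{lemma:rules}. Now use
\eqref{eq:pair} and Lemma \ref{lemma:rules}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We claim that the iterates \eqref{eq:iteration} satisfy
\begin{equation}\label{eq:induction}
\Psi(V_k)\in\cO_{k+1},\qquad V_k-g\in\cO_1 .
\end{equation}
For $k=1$ this follows from $g\in a\cP\subset\cO_0$ and
\begin{equation}\label{eq:firsterror}
\Psi(g)=\ro^{-2}\big(aR+\tfrac14g-\pa_y^2g\big).
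\end{equation}
Assume \eqref{eq:induction}, and put $F=\Psi(V_k)$ and
$W=KF=V_k-V_{k+1}$. Then $W\in\cO_k$, so $V_{k+1}-g\in\cO_1$, and
$$
\Psi(V_{k+1})=(F-L'W)+\ro^{-2}\big(\pa_y^2-\tfrac14\big)W
-\frac{\beta}{\ro}\big[V_k^2+V_kV_{k+1}+V_{k+1}^2-3g^2\big]W .
$$
The square bracket is in $\cO_1$. By Lemmas \ref{lemma:rules} and
\ref{lemma:K} all three terms are in $\cO_{k+2}$, which proves the claim.
Hence $v_k=\ro^{-1/2}V_k\in\cO_{1/2}$ and
$\square v_k+v_k+\beta v_k^3\in\cO_{k+3/2}$. Extending $v_k$ by zero, we
obtain \eqref{eq:approx}.

For \eqref{eq:close} we count the logarithms in the first correction. Let
$U=V_k-a\cos\phi\in\cO_1$. Since $\ro^{-1}\pa_yU\in\cO_2$, it suffices by
\eqref{eq:fields} and \eqref{eq:rhot} to show that for every $m$
\begin{equation}\label{eq:sharp}
|U|+|\dot U|\leq Ce^{-m|y|}\,t^{-1}\ln^2t .
\end{equation}
Now $U=\delta a(12\ro)^{-1}\cos3\phi+(V_k-V_2)-W$ with $W=K\Psi(g)$. The first
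term obeys \eqref{eq:sharp} by inspection, and the second does because it is
in $\cO_2$. By \eqref{eq:K} and \eqref{eq:pq},
$W=\int_\ro^\infty E(\ro,s)\Psi(g)(s)\,ds$, where, suppressing $y$,
\begin{equation}\label{eq:kernel}
E(\ro,s)=r(\ro)q(s)-q(\ro)r(s)+2\delta\,q(\ro)q(s)\ln(s/\ro).
\end{equation}
Each $\delta\ro^{-j}$, $j\geq0$, is bounded in $D$, hence so are
$q,r,\dot q,\dot r$. Thus $|E|+|\pa_\ro E|\leq C(1+\ln(s/\ro))$ for
$s\geq\ro$, and $E(\ro,\ro)=0$. In \eqref{eq:firsterror} a factor $\ln\ro$
arises only when $\pa_y$ falls on the phase, so
$|\Psi(g)|\leq Ce^{-m|y|}t^{-2}\ln^2t$. Putting $s=\lambda\ro$ again, we get
$$
|W|+|\dot W|\leq Ce^{-m|y|}\,\ro\int_1^\infty(1+\ln\lambda)\,
\frac{\ln^2(\lambda t)}{(\lambda t)^2}\,d\lambda
\leq Ce^{-m|y|}\,\frac{\ln^2t}{t},
$$
and \eqref{eq:sharp} follows.
\end{proof}

\section{Existence and smoothness for large data at infinity}
We now prove Theorem \ref{theorem:exist}. The number
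$A=\sup_y|a|(\cosh y)^{1/2}$ is finite, and $|v_0|\leq At^{-1/2}$. Fix an
integer $N\geq2$ with $N\geq6|\beta|(A+1)^2$, and put $u=v_{N+1}$ and
$f=\square u+u+\beta u^3$. Since $f$ vanishes for $|x|\geq t$,
\eqref{eq:approx} with $\eps=1/2$ gives
\begin{equation}\label{eq:f}
\|f(t)\|_{H^\ell}\leq C_\ell\,t^{-N-3/2},\qquad \ell=0,1,2,\dots
\end{equation}
Here $\|w\|_{H^\ell}=\|\Lambda^\ell w\|_{L^2}$ with $\Lambda=(1-\pa_x^2)^{1/2}$,
and we recall that $\|w\|_{L^\infty}\leq\|w\|_{H^1}$. The function $v=u+w$
solves \eqref{eq:nlkg} if
$$
(\square+1)w=h(w),\qquad h(w)=-f-\beta\big((u+w)^3-u^3\big).
$$
For $h$ continuous and integrable on $[T,\infty)$ with values in $H^\ell$,
the function
$$
Gh(t)=\int_t^\infty\Lambda^{-1}\sin\big((s-t)\Lambda\big)h(s)\,ds
$$
lies in $C([T,\infty);H^{\ell+1})\cap C^1([T,\infty);H^\ell)$, solves
$(\square+1)Gh=h$, and satisfies
\begin{equation}\label{eq:energy}
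\max\big(\|Gh(t)\|_{H^{\ell+1}},\,\|\pa_tGh(t)\|_{H^\ell}\big)
\leq\int_t^\infty\|h(s)\|_{H^\ell}\,ds .
\end{equation}

Let $B$ be the complete metric space of real valued $w\in C([T,\infty);H^1)$
with $\|w\|_*=\sup_{t\geq T}t^N\|w(t)\|_{H^1}\leq1$. By \eqref{eq:close}, if
$T$ is large then $|u+w|\leq(A+1)t^{-1/2}$ for all $w\in B$. Therefore, for
$w,\tilde w\in B$,
\begin{equation}\label{eq:lipschitz}
|h(w)-h(\tilde w)|\leq\frac{3|\beta|(A+1)^2}{t}\,|w-\tilde w|
\leq\frac{N}{2t}\,|w-\tilde w| .
\end{equation}
As $N\int_t^\infty s^{-N-1}ds=t^{-N}$, the estimates
\eqref{eq:f}--\eqref{eq:lipschitz} give, for $T$ large,
$$
\|Gh(w)-Gh(\tilde w)\|_*\leq\tfrac12\|w-\tilde w\|_*,\qquad
\|Gh(0)\|_*\leq CT^{-1/2}\leq\tfrac12 .
$$
So $w\mapsto Gh(w)$ is a contraction of $B$. Let $w$ be its fixed point. Then
$\|w(t)\|_{H^1}\leq t^{-N}$, and the same three estimates give
$\|\pa_tw(t)\|_{L^2}\leq Ct^{-N}$. Since $v-v_0=(u-v_0)+w$ and $u-v_0$
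vanishes for $|x|\geq t$, the bound \eqref{eq:rate} follows from
\eqref{eq:close}.

It remains to show that $w$ is smooth. Suppose that
$w\in C([T,\infty);H^\ell)$ and $\|w(t)\|_{H^\ell}=O(t^{-N+\eps})$ for every
$\eps>0$, as is the case for $\ell=1$. The space $H^\ell$ is an algebra, and
all derivatives of $u$ are $O(t^{-1/2+\eps})$. Hence
$h(w)=-f-\beta(3u^2w+3uw^2+w^3)$ is continuous in $H^\ell$, with norm
$O(t^{-N-1+\eps})$ for every $\eps>0$. By \eqref{eq:energy} the supposition
then holds for $\ell+1$. Thus $w\in C^1([T,\infty);H^\ell)$ for all $\ell$,
and the equation $\pa_t^2w=-\Lambda^2w+h(w)$ supplies the higher time
derivatives. This completes the proof of Theorem \ref{theorem:exist}.\qed

\begin{remark}
The complete asymptotic expansion, which is a separate theorem in
\cite{L-S1}, has been neither used nor reproved here. The only
trigonometric cancellation in our proof is the one in Lemma \ref{lemma:ODE},
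and the sign of $\beta$ plays no role.
\end{remark}

\end{document}
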